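\documentclass[notitlepage,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wt}{\widetilde}
\newcommand{\RA}{\Rightarrow}

\begin{document}
\allowdisplaybreaks

\title[Limit theorems for multi-patch epidemic models]{A short proof of the limit theorems for multi-patch epidemic models with general exposed and infectious periods}
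\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the functional law of large numbers (FLLN) and the functional central limit theorem (FCLT) of Pang and Pardoux for non-Markovian SEIR epidemics with migration between patches and infection at a distance. One fourth moment estimate shows that the driving noise is tight on the diffusion scale. It uses nothing about the infection rate except its boundedness. The two theorems then follow from Gronwall's lemma, the classical central limit theorem and Taylor's formula. The proof needs no moment condition on the initial fluctuations and no continuity of the distributions of the periods. It also covers frequency-dependent infection at a distance, which the original FCLT excludes. We correct the description of the limit in the original statement, in particular the correlations between the driving Gaussian processes.
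\end{abstract}

\maketitle

\section{Introduction}

A multi-patch epidemic model follows a disease through several locations, which are coupled by the movements of individuals and by contacts between locations. When all sojourn times are exponential, the numbers of individuals in the various compartments form a density dependent Markov chain. The large population limit of such a chain and its Gaussian fluctuations are obtained in a few pages \cite[Chapter 11]{EK}: the chain solves the limiting equation up to a small noise, and the solution depends regularly on the noise.

Pang and Pardoux \cite{PP} established a FLLN and a FCLT for a multi-patch SEIR (susceptible, exposed, infectious, recovered) model in which the exposed and infectious periods have an arbitrary joint law. The limits solve Volterra equations, and the noise is no longer a martingale. Their proof of the FLLN is a compactness argument in twelve lemmas. Seven further lemmas give the FCLT. There the noise is compared, uniformly in time, with a ``frozen'' noise in which the infection rate is replaced by its limit. This comparison requires a second moment bound for the supremum of the fluctuations of the infection rate, and that bound is the reason for a restriction on the form of the rate.

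In this paper we show that the short Markovian scheme works for this model too, provided that one begins with the tightness of the true noise. Suppose that the whole future of an individual is revealed when it is infected. Then each single increment of the noise is a compensated Poisson integral. Its fourth moment is at most $C(\delta^2+\delta/N)$, where $\delta$ is the length of the increment and $N$ the population size, because the infection rate is at most a constant times $N$. This is Kolmogorov's condition for $\delta\ge1/N$. Below that scale it suffices that counting processes are monotone.

No other tightness argument is needed. The FLLN follows from Gronwall's lemma. The frozen noise is used only at fixed times, where the Poisson isometry applies, and the fluctuations of the epidemic need only be bounded in probability. The proof takes four short lemmas and uses no result of \cite{PP}. It yields Theorems 3.1 and 3.2 of that paper under weaker assumptions. Some assertions about the limits have to be corrected, and Remark \ref{rem-corr} explains why.

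Several ingredients come from earlier work. The representation by marked Poisson random measures (PRMs), the freezing of the rate and the cancellation in \eqref{eq-shift} are used in \cite{PP1,PP}. The lower bound for the population of a patch adapts \cite[Lemma 4.10]{PP}. Path-valued marks and moment estimates appear in \cite{PP2}, where the moment method for tightness is applied to the frozen noise. Fourth moments of counting processes with random intensity are used for a FCLT in \cite{GZ}. Lemma \ref{lem-four} is an elementary case of Kunita's inequality \cite[Theorem 4.4.23]{App}. Lemma \ref{lem-tight} follows the classical treatment of empirical distribution functions in \cite{Bil}; see also \cite[Section 2.11]{VW} for sums of i.i.d.\ monotone processes.

Limit theorems for non-Markovian epidemics go back to Wang \cite{W1,W2}; we refer to \cite{FPP1} for a survey. A second approach to multi-patch laws of large numbers is developed in \cite{FPP2}. It allows varying infectivity, relies on a McKean--Vlasov equation and a Feynman--Kac formula, and does not treat the fluctuations. We know of no proof of the multi-patch FCLT other than that of \cite{PP}.

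\subsection{Notation}
We fix an arbitrary $T>0$. Let $\bD$ and $\bC$ be the spaces of c\`adl\`ag and of continuous real functions on $[0,T]$. We write $|\cdot|$ for the $\ell^1$ norm of a vector, $\|x\|_T=\sup_{t\le T}|x(t)|$, and $\RA$ for convergence in distribution. Constants $C$ may change from line to line and do not depend on $N$. Numbers of statements and equations in \cite{PP} refer to its arXiv version.

\section{Model description}

We recall the model of \cite{PP}. There are $N$ individuals, in patches $i\in\LL=\{1,\dots,L\}$. Let
\[
Z^N(t)=\big(S^N_i(t),E^N_i(t),I^N_i(t),R^N_i(t)\big)_{i\in\LL}
\]
list their numbers by compartment and patch. The coordinates of $z\in\R^{4L}$ are denoted $z_{c,i}$, with $c\in\{S,E,I,R\}$, and $B_i(z)=\sum_c z_{c,i}$. The process $\bar Z^N=Z^N/N$ takes values in the simplex $\PP=\{z\in\R_+^{4L}:|z|=1\}$.

\subsection{The infection and migration rates}
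Given $\lambda_i>0$, $\kappa_{i\ell}\ge0$ and $\gamma\in[0,1]$, infections occur in patch $i$ at rate $Nb_i(\bar Z^N(t))$, where
\[
b_i(z)=\lambda_i\psi_i(z),\qquad
\psi_i(z)=\frac{z_{S,i}\sum_{\ell}\kappa_{i\ell}\,z_{I,\ell}}{B_i(z)^\gamma},
\]
and $\psi_i(z)=0$ if $B_i(z)=0$. A \emph{migration type} is a triple $\alpha=(c,\ell,i)$ with $\ell\ne i$. Each individual of compartment $c$ in patch $\ell$ moves to patch $i$ at rate $\nu_\alpha\ge0$. We put $b_\alpha(z)=\nu_\alpha z_{c,\ell}$ and $\bar\nu=\sum_\alpha\nu_\alpha$. Since $z_{S,i}\le B_i(z)\le 1$ on $\PP$, all the $b_i$ and $b_\alpha$ are bounded on $\PP$ by a constant $\beta$.

\subsection{On the history of an infected individual}
A \emph{history} $\xi=(\eta,\zeta,X)$ consists of an exposed period $\eta$, an infectious period $\zeta$ and a path $X$ in $\LL$. Given $(\eta,\zeta)$, the path is a Markov chain with rates $\nu_{E,\cdot,\cdot}$ on $[0,\eta)$ and $\nu_{I,\cdot,\cdot}$ on $[\eta,\eta+\zeta)$, stopped at $\eta+\zeta$. There are three laws of histories with $X(0)=\ell$:
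\begin{itemize}
\item $\mu_\ell$, for a newly infected individual, under which $(\eta,\zeta)$ has law $H$;
\item $\mu_{E,\ell}$, for an initially exposed individual, under which $(\eta,\zeta)$ has law $H_0$;
\item $\mu_{I,\ell}$, for an initially infectious individual, under which $\eta=0$ and $\zeta$ has c.d.f.\ $F_0$.
\end{itemize}
Let $G$ and $G_0$ be the c.d.f.'s of $\eta$ under $H$ and $H_0$. We only require $F_0(0)=G_0(0)=0$, so that at time $0$ everyone is in the announced compartment. Expectation under $\mu_\sigma$ is written $\E_\sigma$.

Let $\HH$ be the following finite family of functions $h(t)=h(t,\xi)$, all set to $0$ for $t<0$:
\begin{gather*}
\iota(t)=1,\qquad f_i(t)=\one_{\eta\le t,\ X(\eta)=i},\qquad g_i(t)=\one_{\eta+\zeta\le t,\ X(\eta+\zeta)=i},\\
n_\alpha(t)=\text{number of migrations of type $\alpha$ during $[0,t]$},\\
\tilde n_\alpha(t)=\nu_\alpha\times\text{time spent in compartment $c$ and patch $\ell$ during $[0,t]$}.
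\end{gather*}
Here $i\in\LL$, and $\alpha=(c,\ell,i)$ runs over the types with $c\in\{E,I\}$. Every $h\in\HH$ is nondecreasing and right-continuous. Moreover $\E_\sigma[h(T)^4]<\infty$, as $n_\alpha(T)$ is stochastically dominated by a Poisson variable. Given $(\eta,\zeta)$, the $n_\alpha$ are counting processes without common jumps, with compensators $\tilde n_\alpha$. Therefore
\begin{equation}\label{eq-single}
\E_\sigma n_\alpha(t)=\E_\sigma\tilde n_\alpha(t),\qquad
\E_\sigma\big[(n_\alpha-\tilde n_\alpha)(t)\,(n_{\alpha'}-\tilde n_{\alpha'})(t')\big]=\one_{\alpha=\alpha'}\,\E_\sigma\tilde n_\alpha(t\wedge t').
\end{equation}

Let $p$ and $q$ be the transition functions for the rates $\nu_{E,\cdot,\cdot}$ and $\nu_{I,\cdot,\cdot}$. The limits involve the kernels
\begin{gather*}
G_{\ell,i}(t)=\E_\ell f_i(t)=\int_{[0,t]}p_{\ell,i}(u)G(du),\qquad
F^0_{\ell,i}(t)=\E_{I,\ell}\,g_i(t)=\int_{[0,t]}q_{\ell,i}(v)F_0(dv),\\
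\Phi_{\ell,i}(t)=\E_\ell\, g_i(t)=\int\one_{u+v\le t}\sum_{\ell'}p_{\ell,\ell'}(u)q_{\ell',i}(v)H(du,dv).
\end{gather*}
The kernels $G^0_{\ell,i}=\E_{E,\ell}f_i$ and $\Phi^0_{\ell,i}=\E_{E,\ell}\,g_i$ are given by the same formulas with $G_0$ and $H_0$.

\subsection{Epidemic dynamics in terms of PRMs}
We index the sources of randomness by two finite sets. The set $\Sigma_0$ consists of the initial groups $(E,\ell)$ and $(I,\ell)$. The set $\Sigma_1$ consists of the patches $\ell$, which stand for infections, and of the migration types with $c\in\{S,R\}$.

For $\sigma\in\Sigma_0$, let $(\xi_{\sigma,k})_{k\ge1}$ be i.i.d.\ with law $\mu_\sigma$. For $\sigma\in\Sigma_1$, let $Q_\sigma$ be a PRM with mean measure $\pi_\sigma=ds\,d\af\,\mu_\sigma(d\xi)$, where $s,\af>0$. When $\sigma$ is a migration type the mark $\xi$ plays no role, and we take $\mu_\sigma=\mu_1$. These objects and $Z^N(0)$ are mutually independent. For $h\in\HH$, put
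\[
U^N_\sigma[h](t)=
\begin{cases}
\displaystyle\sum_{k=1}^{Z^N_\sigma(0)}h(t,\xi_{\sigma,k}),&\sigma\in\Sigma_0,\\[14pt]
\displaystyle\int h(t-s,\xi)\,\one_{\af\le Nb_\sigma(\bar Z^N(s^-))}\,Q_\sigma(ds,d\af,d\xi),&\sigma\in\Sigma_1.
\end{cases}
\]
A star in place of $\sigma$ denotes the sum over all infected individuals: $U^N_*=\sum_\ell(U^N_{E,\ell}+U^N_{I,\ell}+U^N_\ell)$.

The cumulative numbers of transitions $S\to E$, $E\to I$ and $I\to R$ in patch $i$ are
\[
A^N_i=U^N_i[\iota],\qquad J^N_i=\sum_\ell\big(U^N_{E,\ell}[f_i]+U^N_\ell[f_i]\big),\qquad K^N_i=U^N_*[g_i].
\]
The number of migrations of type $\alpha$ is $\Pi^N_\alpha=U^N_\alpha[\iota]$ if $c\in\{S,R\}$, and $\Pi^N_\alpha=U^N_*[n_\alpha]$ if $c\in\{E,I\}$. Counting entries and exits gives
\begin{equation}\label{eq-dyn}
Z^N=Z^N(0)+\Theta(A^N,J^N,K^N,\Pi^N),
\end{equation}
where $\Theta$ is the linear map whose four coordinates in patch $i$ are
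\[
\Theta(A,J,K,\Pi)_{\cdot,i}=\big(-A_i,\ A_i-J_i,\ J_i-K_i,\ K_i\big)+\Big(\sum_{\ell\ne i}(\Pi_{c,\ell,i}-\Pi_{c,i,\ell})\Big)_{c=S,E,I,R}.
\]
Only the finitely many atoms with $s\le T$ and $\af\le N\beta$ matter, so \eqref{eq-dyn} determines $Z^N$ from one atom to the next. In \cite{PP} the migrations of susceptible and recovered individuals are generated by time changes rather than by thinning, which gives the same law. Adding up the sojourn times of all individuals, we also have
\begin{equation}\label{eq-occ}
U^N_*[\tilde n_\alpha](t)=\nu_\alpha\int_0^tZ^N_{c,\ell}(s)\,ds,\qquad \alpha=(c,\ell,i),\quad c\in\{E,I\}.
\end{equation}

\section{Functional limit theorems}

Both limits are described by one linear map. For $z^0\in\R^{4L}$ and integrable functions $z:[0,T]\to\R^{4L}$ and $y:[0,T]\to\R^L$, let $\Psi(z^0,z,y)=z^0+\Theta(A,J,K,\Pi)$, where
\begin{align*}
A_i(t)&=\lambda_i\int_0^ty_i(s)\,ds,\qquad\qquad \Pi_{c,\ell,i}(t)=\nu_{c,\ell,i}\int_0^tz_{c,\ell}(s)\,ds,\\
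J_i(t)&=\sum_\ell\Big(z^0_{E,\ell}\,G^0_{\ell,i}(t)+\lambda_\ell\int_0^tG_{\ell,i}(t-s)y_\ell(s)\,ds\Big),\\
K_i(t)&=\sum_\ell\Big(z^0_{I,\ell}\,F^0_{\ell,i}(t)+z^0_{E,\ell}\,\Phi^0_{\ell,i}(t)+\lambda_\ell\int_0^t\Phi_{\ell,i}(t-s)y_\ell(s)\,ds\Big).
\end{align*}
The integrals are continuous in $t$. Hence $\Psi(z^0,z,y)$ belongs to $\bD^{4L}$, and it belongs to $\bC^{4L}$ if
\begin{equation}\label{eq-cont}
F_0,\ G_0\ \text{and the c.d.f.\ of $\eta+\zeta$ under $H_0$ are continuous.}
\end{equation}

\subsection{FLLN}

\begin{assumption}\label{as-LLN}
$\bar Z^N(0)$ converges in probability to a deterministic vector $\bar Z(0)$, and $B_i(\bar Z(0))>0$ for all $i\in\LL$.
\end{assumption}

\begin{theorem}\label{thm-LLN}
Under Assumption \ref{as-LLN}, $\|\bar Z^N-\bar Z\|_T\to0$ in probability, where $\bar Z=(\bar S_i,\bar E_i,\bar I_i,\bar R_i)_{i\in\LL}$ is the unique solution in $\bD^{4L}$ of
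\begin{equation}\label{eq-LLN}
\bar Z=\Psi\big(\bar Z(0),\bar Z,\bar\Upsilon\big),\qquad \bar\Upsilon(t)=\psi(\bar Z(t)).
\end{equation}
The functions $B_i(\bar Z)$ are bounded away from $0$ on $[0,T]$. Under \eqref{eq-cont}, $\bar Z$ is continuous.
\end{theorem}

Written in coordinates, \eqref{eq-LLN} is the system (3.2)--(3.6) of \cite{PP}.

\subsection{FCLT}
Let $\hat Z^N=\sqrt N(\bar Z^N-\bar Z)$.

\begin{assumption}\label{as-CLT}
Assumption \ref{as-LLN} holds, and $\hat Z^N(0)\RA\hat Z(0)$ for some random vector $\hat Z(0)$.
\end{assumption}

Let $W=(W_\sigma[h]:\sigma\in\Sigma_0\cup\Sigma_1,\ h\in\HH)$ be a centered Gaussian family of processes, independent of $\hat Z(0)$. Processes with different indices $\sigma$ are independent, and
\begin{equation}\label{eq-cov}
\Cov\big(W_\sigma[h](t),W_\sigma[h'](t')\big)=
\begin{cases}
\bar Z_\sigma(0)\big(\E_\sigma[h(t)h'(t')]-\E_\sigma h(t)\,\E_\sigma h'(t')\big),&\sigma\in\Sigma_0,\\[4pt]
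\displaystyle\int_0^{t\wedge t'}\E_\sigma[h(t-s)h'(t'-s)]\,b_\sigma(\bar Z(s))\,ds,&\sigma\in\Sigma_1.
\end{cases}
\end{equation}
We name the driving processes as in \cite{PP}:
\begin{equation}\label{eq-names}
\begin{gathered}
\hat E^0_{\ell,i}=W_{E,\ell}[f_i],\qquad \hat I^{0,1}_{\ell,i}=W_{I,\ell}[g_i],\qquad \hat I^{0,2}_{\ell,i}=W_{E,\ell}[g_i],\\
\hat M_{A,\ell}=W_\ell[\iota],\qquad \hat E_{\ell,i}=W_\ell[f_i],\qquad \hat I_{\ell,i}=W_\ell[g_i],\\
\hat M_\alpha=W_\alpha[\iota]\ \text{ if } c\in\{S,R\},\qquad
\hat M_\alpha=W_*[n_\alpha]-W_*[\tilde n_\alpha]\ \text{ if } c\in\{E,I\}.
\end{gathered}
\end{equation}
They enter the limit through
\begin{equation}\label{eq-V}
V=\Theta\Big((\hat M_{A,i})_i,\ \Big(\sum_\ell(\hat E^0_{\ell,i}+\hat E_{\ell,i})\Big)_i,\ \Big(\sum_\ell(\hat I^{0,1}_{\ell,i}+\hat I^{0,2}_{\ell,i}+\hat I_{\ell,i})\Big)_i,\ (\hat M_\alpha)_\alpha\Big).
\end{equation}

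\begin{theorem}\label{thm-CLT}
Let Assumption \ref{as-CLT} hold, with any $\gamma\in[0,1]$ and any $\kappa_{i\ell}\ge0$. Then $W$ has a c\`adl\`ag version, and $\hat Z^N\RA\hat Z$ for the Skorohod $J_1$ topology on $\R^{4L}$-valued paths. The limit $\hat Z=(\hat S_i,\hat E_i,\hat I_i,\hat R_i)_{i\in\LL}$ is the unique solution of the linear Volterra equation
\begin{equation}\label{eq-CLT}
\hat Z=\Psi\big(\hat Z(0),\hat Z,\hat\Upsilon\big)+V,
\end{equation}
where $\hat\Upsilon=\psi'(\bar Z)\hat Z$, that is,
\[
\hat\Upsilon_i=\frac{\hat S_i\sum_\ell\kappa_{i\ell}\bar I_\ell+\bar S_i\sum_\ell\kappa_{i\ell}\hat I_\ell}{B_i(\bar Z)^\gamma}-\gamma\,\bar\Upsilon_i\,\frac{B_i(\hat Z)}{B_i(\bar Z)}.
\]
The processes $\hat M_{A,i}$ and $\hat M_{c,\ell,i}$ are mutually independent Brownian motions, run with the clocks $\lambda_i\int_0^t\bar\Upsilon_i(s)ds$ and $\nu_{c,\ell,i}\int_0^t\bar Z_{c,\ell}(s)ds$ respectively. The process $W_\sigma[h]$ is continuous if $\sigma\in\Sigma_1$ or if $\E_\sigma h$ is continuous on $[0,T]$. Under \eqref{eq-cont}, $W$ and $\hat Z$ are continuous.
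\end{theorem}

\begin{remark}
The covariances are read off from \eqref{eq-cov}. We have $f_i(t)f_{i'}(t')=\one_{i=i'}f_i(t\wedge t')$, the same identity for the $g_i$, and
\[
\Xi_{\ell,i,i'}(t,t'):=\E_\ell[f_i(t)g_{i'}(t')]=\int\one_{u\le t,\ u+v\le t'}\,p_{\ell,i}(u)q_{i,i'}(v)H(du,dv).
\]
Defining $\Xi^0$ in the same way from $H_0$, we get
\begin{align}
\Cov\big(\hat E^0_{\ell,i}(t),\hat E^0_{\ell,i'}(t')\big)&=\bar E_\ell(0)\big(\one_{i=i'}G^0_{\ell,i}(t\wedge t')-G^0_{\ell,i}(t)G^0_{\ell,i'}(t')\big),\label{eq-c1}\\
\Cov\big(\hat E^0_{\ell,i}(t),\hat I^{0,2}_{\ell,i'}(t')\big)&=\bar E_\ell(0)\big(\Xi^0_{\ell,i,i'}(t,t')-G^0_{\ell,i}(t)\Phi^0_{\ell,i'}(t')\big),\notag\\
\Cov\big(\hat E_{\ell,i}(t),\hat E_{\ell,i'}(t')\big)&=\one_{i=i'}\,\lambda_\ell\int_0^{t\wedge t'}G_{\ell,i}(t\wedge t'-s)\bar\Upsilon_\ell(s)\,ds,\label{eq-c2}\\
\Cov\big(\hat E_{\ell,i}(t),\hat I_{\ell,i'}(t')\big)&=\lambda_\ell\int_0^{t\wedge t'}\Xi_{\ell,i,i'}(t-s,t'-s)\bar\Upsilon_\ell(s)\,ds,\label{eq-c3}\\
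\Cov\big(\hat M_{A,\ell}(t),\hat E_{\ell,i}(t')\big)&=\lambda_\ell\int_0^{t\wedge t'}G_{\ell,i}(t'-s)\bar\Upsilon_\ell(s)\,ds.\label{eq-c4}
\end{align}
For $\hat I^{0,1}$ and $\hat I^{0,2}$, replace $(\bar E_\ell(0),G^0)$ in \eqref{eq-c1} by $(\bar I_\ell(0),F^0)$ and $(\bar E_\ell(0),\Phi^0)$. For $\hat I_{\ell,i}$, replace $G$ by $\Phi$ in \eqref{eq-c2} and \eqref{eq-c4}.
\end{remark}

\begin{remark}\label{rem-corr}
In \cite{PP} it is assumed that $\bar S_i(0)>0$ and that $F_0$ and $G_0$ are continuous. The FCLT there assumes in addition that $\sup_N\E|\hat Z^N(0)|^2<\infty$, and that either $\gamma<1$ or $\kappa_{i\ell}=0$ for $i\ne\ell$. Our hypotheses are thus weaker. Our description of the limits departs from the one printed there in three respects.

(a) In \cite[Theorem 3.2]{PP} the processes $\hat E_{\ell,i}$, $\hat I_{\ell,i}$, etc.\ are said to be independent of the Brownian motions. This cannot hold. Take $L=1$, $E^N(0)=0$, $0<\bar I(0)<1$ and a deterministic exposed period $t_e$. For $t>t_e$ we have $S^N(t)+E^N(t)=S^N(t-t_e)$, so any limit satisfies $\hat S(t)+\hat E(t)=\hat S(t-t_e)$. By the equations for $\hat S$ and $\hat E$, here or in \cite{PP}, this means that $\hat E_{1,1}(t)=\hat M_{A,1}(t-t_e)$, a variable of positive variance. The joint law is given by \eqref{eq-cov}, and \eqref{eq-c4} agrees with the one-patch formulas of \cite[Section 2.1]{PP1}.

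(b) Continuity of $F_0$ and $G_0$ does not by itself make the limits continuous. If under $H_0$ the variable $\eta$ is uniform on $(0,1)$ and $\zeta=1-\eta$, then all the initially exposed individuals recover at time $1$. The third condition in \eqref{eq-cont} rules this out. It follows from the second when $\eta$ and $\zeta$ are independent, and the convergence holds without it.

(c) Some indices, signs and coefficients are misprinted in \cite[(3.13)--(3.16)]{PP} and in the formulas that follow them; our \eqref{eq-CLT} is the exact linearization of \eqref{eq-LLN}. The covariance \eqref{eq-c3} is printed there with an extra term, which is absent from the computation in the proof of \cite[Lemma 5.6]{PP}.
\end{remark}

\section{Proof of the FLLN}

We first separate drift and noise. Put
\[
\Lambda^N_\sigma[h](t)=
\begin{cases}
\bar Z^N_\sigma(0)\,\E_\sigma h(t),&\sigma\in\Sigma_0,\\[2pt]
\int_0^t\E_\sigma h(t-s)\,b_\sigma(\bar Z^N(s))\,ds,&\sigma\in\Sigma_1,
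\end{cases}
\qquad
W^N_\sigma[h]=\sqrt N\Big(\frac1NU^N_\sigma[h]-\Lambda^N_\sigma[h]\Big).
\]
Let $V^N$ be built from $W^N$ by the linear formulas \eqref{eq-names} and \eqref{eq-V}. For $\alpha=(c,\ell,i)$ with $c\in\{E,I\}$, we have $\Lambda^N_*[n_\alpha]=\Lambda^N_*[\tilde n_\alpha]$ by \eqref{eq-single}, so \eqref{eq-occ} gives
\[
N^{-1}\Pi^N_\alpha(t)=\nu_\alpha\int_0^t\bar Z^N_{c,\ell}(s)\,ds+N^{-1/2}\big(W^N_*[n_\alpha]-W^N_*[\tilde n_\alpha]\big)(t).
\]
In all the other terms of \eqref{eq-dyn} we substitute $N^{-1}U^N=\Lambda^N+N^{-1/2}W^N$. The result is
\begin{equation}\label{eq-pre}
\bar Z^N=\Psi\big(\bar Z^N(0),\bar Z^N,\psi(\bar Z^N)\big)+N^{-1/2}V^N.
\end{equation}

Let $\mathcal F_t$ be generated by $Z^N(0)$, all the $\xi_{\sigma,k}$, and the atoms $(s,\af,\xi)$ of the $Q_\sigma$ with $s\le t$, including their entire marks. Then $Z^N$ is adapted, and the $Q_\sigma$ are PRMs relative to this filtration. We restrict $Q_\sigma$ and $\pi_\sigma$ to $\{s\le T,\ \af\le N\beta\}$, so that $\pi_\sigma$ is finite, and write $\bar Q_\sigma=Q_\sigma-\pi_\sigma$. For $\sigma\in\Sigma_1$ and each fixed $t$,
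\begin{equation}\label{eq-int}
W^N_\sigma[h](t)=\frac1{\sqrt N}\int h(t-s,\xi)\,\one_{\af\le Nb_\sigma(\bar Z^N(s^-))}\,\bar Q_\sigma(ds,d\af,d\xi)
\end{equation}
is the integral of a predictable function.

\begin{lemma}\label{lem-four}
Let $\phi(s,\af,\xi)$ be predictable, with $|\phi|\le\bar\phi$ for a deterministic $\bar\phi\in L^4(\pi_\sigma)$. Then
\[
\E\Big[\Big(\int\phi\,d\bar Q_\sigma\Big)^4\Big]\le8\Big(\int\bar\phi^2\,d\pi_\sigma\Big)^2+3\int\bar\phi^4\,d\pi_\sigma.
\]
\end{lemma}

\begin{proof}
Let $M_t=\int\one_{s\le t}\,\phi\,d\bar Q_\sigma$. This process has finite variation and is bounded by $\int\bar\phi\,d(Q_\sigma+\pi_\sigma)$, which has a finite fourth moment. By the isometry, $\E M_t^2\le\int\bar\phi^2d\pi_\sigma$. The change of variables formula and the compensation formula give
\[
\E M_T^4=\E\int\big[(M_{s^-}+\phi)^4-M_{s^-}^4-4M_{s^-}^3\phi\big]\,d\pi_\sigma
\le\int\big(8\,\E[M_s^2]\,\bar\phi^2+3\bar\phi^4\big)\,d\pi_\sigma,
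\]
because $6x^2y^2+4xy^3+y^4\le8x^2y^2+3y^4$.
\end{proof}

To treat the initially infected individuals together with the others, we measure time with a deterministic clock. Let $m:[0,T]\to\R_+$ be nondecreasing and right-continuous, with $m(0)=0$, and let
\[
\bC_m=\{v\circ m:\ v\text{ continuous on }[0,m(T)]\}\subset\bD,
\]
with the norm $\|\cdot\|_T$. This is a separable Banach space, isometric to the space of continuous functions on the closure of $m([0,T])$. A law on $\bC_m$ is determined by its finite dimensional distributions.

We shall use Kolmogorov's criterion \cite[Theorem 12.3]{Bil}: continuous processes $Y^N$ on a compact interval $[0,a]$ are tight for the uniform norm if $Y^N(0)=0$ and $\E|Y^N(u)-Y^N(u')|^4\le C|u-u'|^2$ for all $u,u'$.

\begin{lemma}\label{lem-tight}
Let $w^N$ be processes in $\bD$ with $w^N(0)=0$. Suppose that for all $t'\le t$, with $\delta=m(t)-m(t')$,
\begin{equation}\label{eq-two}
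w^N(t)-w^N(t')\ge-C\sqrt N\,\delta,\qquad \E|w^N(t)-w^N(t')|^4\le C\big(\delta^2+\delta/N\big).
\end{equation}
Then there is a tight sequence $\wt w^N$ in $\bC_m$ such that $\|w^N-\wt w^N\|_T\to0$ in probability.
\end{lemma}

\begin{proof}
Let $t_0=0$, and let $t_{k+1}$ be the first $t\le T$ with $m(t)\ge m(t_k)+1/N$, as long as there is one. This gives points $t_0<\dots<t_n$ with $n\le Nm(T)$. On each of the cells $[t_0,t_1),\dots,[t_{n-1},t_n),[t_n,T]$, the function $m$ varies by at most $1/N$.

Define $Y^N$ on $[0,m(T)]$ by $Y^N(m(t_k))=w^N(t_k)$, linear between these nodes and constant after the last one. The nodes are at least $1/N$ apart, so \eqref{eq-two} gives
\[
\|Y^N(u)-Y^N(u')\|_{L^4}\le C|u-u'|^{1/2}
\]
when $u$ and $u'$ are nodes. The bound extends by linearity to two points of the same segment, and then by the triangle inequality to all $u,u'$. Hence $Y^N$ is tight, and so is $\wt w^N=Y^N\circ m$ in $\bC_m$.

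Let $d_k=w^N(t_{k+1}^-)-w^N(t_k)$ for $k<n$, and $d_n=w^N(T)-w^N(t_n)$. For $t$ in the $k$th cell, the first inequality in \eqref{eq-two}, applied on each side of $t$, yields
\[
-CN^{-1/2}\le w^N(t)-w^N(t_k)\le d_k+CN^{-1/2}.
\]
Consequently
\[
\|w^N-\wt w^N\|_T\le\max_k|d_k|+CN^{-1/2}+\sup_{|u-u'|\le1/N}|Y^N(u)-Y^N(u')|.
\]
By \eqref{eq-two} and Fatou's lemma, $\E\max_k|d_k|^4\le(n+1)CN^{-2}\to0$. The last term tends to $0$ in probability because $Y^N$ is tight.
\end{proof}

From now on we use the clock
\begin{equation}\label{eq-m}
m(t)=t+\sum_{\sigma\in\Sigma_0}\sum_{h\in\HH}\E_\sigma\big[(1+h(T))^3\,(h(t)-h(0))\big].
\end{equation}
The next lemma is the main step. It requires neither of our two assumptions.

\begin{lemma}\label{lem-noise}
We have $\|W^N-\wt W^N\|_T\to0$ in probability, for a family $\wt W^N$ whose components are tight in $\bC_m$. In particular, $\|V^N\|_T$ is bounded in probability.
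\end{lemma}

\begin{proof}
We apply Lemma \ref{lem-tight} to $w^N=W^N_\sigma[h]$. This process vanishes at $0$, since $h(0)$ is $\mu_\sigma$-a.s.\ constant for $\sigma\in\Sigma_0$. Fix $t'\le t$ and let $\delta=m(t)-m(t')$. As $U^N_\sigma[h]$ is nondecreasing, the first inequality in \eqref{eq-two} follows from
\begin{equation}\label{eq-lip}
\Lambda^N_\sigma[h](t)-\Lambda^N_\sigma[h](t')\le C\delta.
\end{equation}

Let $\sigma\in\Sigma_1$, and put $\Delta(s)=h(t-s)-h(t'-s)$ for $s\in[0,T]$. Then $0\le\Delta(s)\le h(T)$ and
\begin{equation}\label{eq-shift}
\int_0^T\Delta(s)\,ds=\int_{t'}^th(u)\,du\le\delta\,h(T).
\end{equation}
Thus $\int_0^T\E_\sigma[\Delta(s)^r]\,ds\le\delta\,\E_\sigma[h(T)^r]\le C\delta$ for $r=1,2,4$. Since $b_\sigma\le\beta$, the case $r=1$ gives \eqref{eq-lip}. By \eqref{eq-int}, Lemma \ref{lem-four} applies to $w^N(t)-w^N(t')$ with $\bar\phi=N^{-1/2}\Delta$. As $\af$ ranges over $(0,N\beta]$, we have $\int\bar\phi^2d\pi_\sigma\le C\delta$ and $\int\bar\phi^4d\pi_\sigma\le C\delta/N$. This is the second inequality in \eqref{eq-two}.

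Let $\sigma\in\Sigma_0$, and put $\Delta=h(t)-h(t')$. By \eqref{eq-m}, $\E_\sigma[\Delta^r]\le\E_\sigma[(1+h(T))^3\Delta]\le\delta$ for $r=1,2,4$. Again $r=1$ gives \eqref{eq-lip}. Given $Z^N(0)$, the variable $\sqrt N(w^N(t)-w^N(t'))$ is a sum of at most $N$ independent copies of $\Delta-\E_\sigma\Delta$. Its fourth moment is therefore at most $3N^2\delta^2+16N\delta$, as required.
\end{proof}

We also need the standard facts about Lipschitz Volterra equations. The map $\Psi$ is linear, and its kernels are bounded, so
\[
|\Psi(z^0,z,y)(t)|\le C|z^0|+C\int_0^t\big(|z(s)|+|y(s)|\big)\,ds.
\]
Let $\varphi:[0,T]\times\R^{4L}\to\R^L$ be measurable and uniformly Lipschitz in its second argument, with $\varphi(\cdot,0)$ bounded. By Picard iteration and Gronwall's lemma, for $z^0\in\R^{4L}$ and $v\in\bD^{4L}$ the equation
\[
z=\Psi\big(z^0,z,\varphi(\cdot,z(\cdot))\big)+v
\]
has a unique solution $\Gamma_\varphi(z^0,v)\in\bD^{4L}$, and $\Gamma_\varphi$ is Lipschitz for the uniform norm.

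\begin{proof}[\bf Completing the proof of Theorem \ref{thm-LLN}]
By Lemma \ref{lem-noise}, $\eps_N=N^{-1/2}\|V^N\|_T\to0$ in probability. We first check that no patch becomes nearly empty. Let
\[
x(t)=B_i\big(\bar Z^N(t)-N^{-1/2}V^N(t)\big)+\eps_N,\qquad\text{so that}\qquad x-2\eps_N\le B_i(\bar Z^N)\le x.
\]
When the four coordinates of \eqref{eq-pre} in patch $i$ are added, the terms $A_i,J_i,K_i$ of $\Psi$ cancel and only the migration integrals remain. So $x$ is absolutely continuous, and $x'\ge-\bar\nu B_i(\bar Z^N)\ge-\bar\nu x$ a.e. It follows that
\[
B_i(\bar Z^N(t))\ge e^{-\bar\nu T}B_i(\bar Z^N(0))-2\eps_N,\qquad t\le T.
\]
Hence $\P(\Omega_N)\to1$, where $\Omega_N$ is the event that $\bar Z^N$ stays during $[0,T]$ in the compact set
\[
\KK=\big\{z\in\PP:\ B_i(z)\ge\tfrac12e^{-\bar\nu T}B_i(\bar Z(0))\text{ for all }i\big\}.
\]

The function $\psi$ is smooth on the open set $\{z\in\R^{4L}:\min_iB_i(z)>0\}$, which contains $\KK$. Choose a smooth, compactly supported $\wt\psi$ that equals $\psi$ on the $\rho$-neighborhood of $\KK$, for some $\rho>0$. Define $\bar Z=\Gamma_{\wt\psi}(\bar Z(0),0)$. On $\Omega_N$, equation \eqref{eq-pre} says that $\bar Z^N=\Gamma_{\wt\psi}(\bar Z^N(0),N^{-1/2}V^N)$. Therefore
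\begin{equation}\label{eq-rate}
\|\bar Z^N-\bar Z\|_T\le C\big(|\bar Z^N(0)-\bar Z(0)|+N^{-1/2}\|V^N\|_T\big)\quad\text{on }\Omega_N,
\end{equation}
which proves the convergence. Since $\KK$ is closed, $\bar Z$ takes values in $\KK$, and so it solves \eqref{eq-LLN}. It is continuous under \eqref{eq-cont} because $\Psi$ then takes values in $\bC^{4L}$.

If $z$ is another solution of \eqref{eq-LLN}, then $z-\bar Z$ is continuous and vanishes at $0$. Until $|z-\bar Z|$ reaches $\rho$ we have $\psi(z)=\wt\psi(z)$, and thus $z=\bar Z$ by Gronwall's lemma. So $\rho$ is never reached, and $z=\bar Z$ on $[0,T]$.
\end{proof}

\section{Proof of the FCLT}

The noise is already known to be tight. It remains to identify its limit and to linearize.

\begin{lemma}\label{lem-fdd}
Under Assumption \ref{as-CLT}, $W$ has a version with components in $\bC_m$, and $(\hat Z^N(0),\wt W^N)\RA(\hat Z(0),W)$ for the uniform norm.
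\end{lemma}

\begin{proof}
By Lemma \ref{lem-noise} and Prohorov's theorem, it suffices to show that the finite dimensional distributions of $(\hat Z^N(0),W^N)$ converge to those of $(\hat Z(0),W)$. Define the frozen noise
\[
\check W^N_\sigma[h](t)=
\begin{cases}
\displaystyle N^{-1/2}\sum_{k\le N\bar Z_\sigma(0)}\big(h(t,\xi_{\sigma,k})-\E_\sigma h(t)\big),&\sigma\in\Sigma_0,\\[14pt]
\displaystyle N^{-1/2}\int h(t-s,\xi)\,\one_{\af\le Nb_\sigma(\bar Z(s))}\,\bar Q_\sigma(ds,d\af,d\xi),&\sigma\in\Sigma_1.
\end{cases}
\]
By independence in the first case and by the isometry in the second,
\[
\E\big|W^N_\sigma[h](t)-\check W^N_\sigma[h](t)\big|^2\le\E_\sigma[h(T)^2]\times
\begin{cases}
\E|\bar Z^N_\sigma(0)-\bar Z_\sigma(0)|+1/N,&\sigma\in\Sigma_0,\\[2pt]
\int_0^T\E|b_\sigma(\bar Z^N(s))-b_\sigma(\bar Z(s))|\,ds,&\sigma\in\Sigma_1.
\end{cases}
\]
This tends to $0$ by Theorem \ref{thm-LLN} and bounded convergence, as $b_\sigma$ is continuous at each point of $\KK$. We may therefore replace $W^N$ by $\check W^N$.

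The families $\check W^N_\sigma$ are independent of one another and of $\hat Z^N(0)$. Each is a normalized sum of i.i.d.\ centered square integrable terms, whose law does not depend on $N$. For $\sigma\in\Sigma_1$ these terms are the integrals over the $N$ strips
\[
(k-1)\,b_\sigma(\bar Z(s))<\af\le k\,b_\sigma(\bar Z(s)),\qquad k=1,\dots,N.
\]
The multivariate central limit theorem gives the Gaussian limit, with covariance \eqref{eq-cov}.
\end{proof}

\begin{proof}[\bf Completing the proof of Theorem \ref{thm-CLT}]
By \eqref{eq-rate} and Lemma \ref{lem-noise}, $\|\hat Z^N\|_T$ is bounded in probability. Put
\[
r^N=\sqrt N\big(\wt\psi(\bar Z^N)-\wt\psi(\bar Z)\big)-\psi'(\bar Z)\hat Z^N.
\]
Taylor's formula gives $\|r^N\|_T\le CN^{-1/2}\|\hat Z^N\|_T^2$, which tends to $0$ in probability. Subtract \eqref{eq-LLN} from \eqref{eq-pre} and multiply by $\sqrt N$. With $\varphi(t,z)=\psi'(\bar Z(t))z$, we obtain
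\[
\hat Z^N=\Gamma_\varphi\big(\hat Z^N(0),\,V^N+\Psi(0,0,r^N)\big)\quad\text{on }\Omega_N.
\]
Let $\wt V^N$ be built from $\wt W^N$ by \eqref{eq-names} and \eqref{eq-V}. Since $\Gamma_\varphi$ is Lipschitz,
\[
\|\hat Z^N-\Gamma_\varphi(\hat Z^N(0),\wt V^N)\|_T\to0\quad\text{in probability}.
\]
The uniform distance dominates the Skorohod distance. So Lemma \ref{lem-fdd} and the continuous mapping theorem give $\hat Z^N\RA\Gamma_\varphi(\hat Z(0),V)$, which is the unique solution of \eqref{eq-CLT}.

We next identify the Brownian motions. Since $W$ is Gaussian, we only have to compute covariances. Taking $h=h'=\iota$ in \eqref{eq-cov} settles the claim for the $\hat M_{A,i}$ and for the $\hat M_\alpha$ with $c\in\{S,R\}$. The $\hat M_\alpha$ with $c\in\{E,I\}$ are uncorrelated with these, because $n_\alpha-\tilde n_\alpha$ is centered. For two such types $\alpha=(c,\ell,i)$ and $\alpha'$, \eqref{eq-single}, \eqref{eq-cov} and Theorem \ref{thm-LLN} give
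\[
\Cov\big(\hat M_\alpha(t),\hat M_{\alpha'}(t')\big)=\one_{\alpha=\alpha'}\lim_{N\to\infty}\Lambda^N_*[\tilde n_\alpha](t\wedge t')=\one_{\alpha=\alpha'}\,\nu_\alpha\int_0^{t\wedge t'}\bar Z_{c,\ell}(s)\,ds.
\]
The limit is in probability. The last equality follows from \eqref{eq-occ}, since $N^{-1}U^N_*-\Lambda^N_*=N^{-1/2}W^N_*\to0$.

Finally we consider continuity. For a given pair $(\sigma,h)$, the proof of Lemma \ref{lem-noise} uses only the term $t$ of \eqref{eq-m} if $\sigma\in\Sigma_1$, and only the term indexed by $(\sigma,h)$ if $\sigma\in\Sigma_0$. As $h$ is monotone, the latter is continuous when $\E_\sigma h$ is. Taking this single term as the clock shows that $W_\sigma[h]$ is continuous in the stated cases. Under \eqref{eq-cont} these cases cover all pairs, by \eqref{eq-single}. Then $V$ is continuous, and so is $\hat Z$ by \eqref{eq-CLT}.
\end{proof}

\section{Concluding Remarks}

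The proof uses two properties of the infection rate: it is bounded on the simplex, and it is smooth where no patch is empty. This is why the value of $\gamma$ plays no role. The tightness argument uses two properties of the functions $h$: they are monotone, and they have a fourth moment. This is why the laws of the periods are arbitrary. In particular $\eta$ may vanish under $H$, so the multi-patch SIR model is included. The natural setting of the method thus appears to be that of individual effects with bounded variation. We have not pursued the extension to infection-age dependent infectivity, as in \cite{PP2,FPP2}.

\end{document}
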